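\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{hyperref}
\renewcommand{\labelenumi}{\upshape(\roman{enumi})}

\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\X}{\mathscr{X}}
\newcommand{\Y}{\mathscr{Y}}
\newcommand{\W}{\mathscr{W}}
\newcommand{\Q}{\mathscr{Q}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title{A short proof of the Keel--Mori theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that an algebraic stack with finite inertia has a coarse
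moduli space. As in Rydh's version of the theorem, there are no noetherian,
finite presentation or quasi-separatedness hypotheses. The proof starts from a
smooth presentation. It uses no Hilbert functors, no residual gerbes and no
theorem on effective descent along non-flat morphisms.
\end{abstract}

\maketitle

\section*{Introduction}

Moduli problems usually lead to a groupoid or a stack, and one then looks for
an algebraic space whose points are the orbits. Keel and Mori~\cite{KM97}
constructed such a space for flat groupoids of finite type with finite
stabilizer over a noetherian base. Conrad~\cite{Con05} allowed an arbitrary
base, and Rydh~\cite{Ryd13} removed the remaining finiteness conditions on the
space being divided. Our aim is a simpler proof of Rydh's theorem.

\begin{theorem*}
Let $R\rightrightarrows U$ be a flat, locally finitely presented groupoid in
algebraic spaces over an algebraic space $S$, with diagonal
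$j\colon R\to U\times_S U$. Suppose that its stabilizer is finite over $U$.
Then it has a quotient $q\colon U\to X$ that is strongly geometric and
categorical, and remains so after flat base change. Moreover:
\begin{enumerate}
\item $X\to S$ is separated exactly when $j$ is finite, and quasi-separated
exactly when $j$ is quasi-compact;
\item if $S$ is locally noetherian and $U$ is locally of finite type over $S$,
then so is $X$; and
\item $R\to U\times_X U$ is finite and surjective.
\end{enumerate}
\end{theorem*}

As in~\cite{Ryd13}, this is a translation of a statement about stacks.

\begin{theorem*}
Every algebraic stack $\X$ with finite inertia admits a separated universal
homeomorphism $\pi\colon\X\to X$ to an algebraic space, such that
$\sO_X=\pi_*\sO_\X$ and $\pi$ is initial among morphisms to algebraic spaces.
\end{theorem*}

The full statement is Theorem~\ref{T:main}. It contains every assertion
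of~\cite[Thm.~6.12]{Ryd13}.

We keep the plan of Keel and Mori: cover $\X$ by stacks with finite flat
presentations, take rings of invariants, and glue. This is also the plan
of~\cite{Con05}, \cite{Ryd13} and~\cite[Tag~0DUK]{SP}, and of the recent
extension to superstacks~\cite{Pen26}. It has three steps that require
substantial preparation. We replace each of them with a direct argument.

The first step is to find a quasi-finite flat presentation. The usual method
slices a presentation by a regular sequence at a suitably chosen
point~\cite[Lem.~3.3]{KM97}. Outside the noetherian case it relies on residual
gerbes or on points of finite type, see~\cite[Thm.~7.1]{Ryd11}
and~\cite[Tag~04N0]{SP}. We instead choose functions that form a transcendence
basis on a component of a geometric fiber, and \emph{set them equal to roots
of unity} (Lemma~\ref{L:slice}). This works at every point and needs no
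induction.

The second step is to pass from quasi-finite to finite. This has been done by
representing a functor of finite subschemes: the Hilbert functor
in~\cite[\S4]{KM97}, \cite[Lem.~2.2]{Con05} and~\cite[Prop.~6.11]{Ryd13}, and
its variant for open subspaces in~\cite{SP}. We instead choose \emph{one}
finite open subscheme over a smooth chart and \emph{keep the arrows that
preserve it} (Proposition~\ref{P:chart}). They form an open subgroupoid of a
smooth groupoid, so there is no functor to represent.

The third step is to descend fixed-point reflecting \'etale morphisms to the
quotient. In~\cite[\S3]{Ryd13} one constructs a descent datum along the
non-flat quotient map and applies the effectivity theorems
of~\cite[Exp.~VIII]{SGA4} and~\cite{Ryd10}. In~\cite{SP} one proves that a map
between two rings of invariants is \'etale and then globalizes. We take the
\emph{sheaf of sections}, which is \'etale over the quotient by construction,
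and compute its stalks with Hensel's lemma (Proposition~\ref{P:descent}).

We are not aware of an earlier use of the first two arguments, although open
and closed subgroupoids already occur in~\cite[\S4]{KM97}. The third adapts the
classical computation of direct images under integral
morphisms~\cite[Exp.~VIII]{SGA4}, and strict henselization plays a similar role
in~\cite{SP}. The remaining ideas are known, and we include their proofs.
Characteristic polynomials and norms are used as by Grothendieck and
Gabriel~\cite{Gab63}. Fixed-point reflecting morphisms are due to Deligne,
see~\cite[p.~183]{Knu71}. The passage from descent to the universal property
and to gluing follows Koll\'ar~\cite[Cor.~2.15, 2.17]{Kol97} and
Rydh~\cite[Prop.~3.8, Thm.~3.19]{Ryd13}.

\subsection*{Assumptions and terminology}
Algebraic spaces and stacks are those of~\cite{SP}, so no separation axiom is
imposed. Representable means representable by algebraic spaces, and unadorned
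products are over $\Z$. The letter $k$ always denotes an algebraically closed
field. We write $\X[k]$ for the set of isomorphism classes in $\X(k)$. For
$x\in\X(k)$, we let $\Aut(x)$ be its abstract group of automorphisms, and we let
$\Y_x$ be the fiber over $x$ of a morphism $\Y\to\X$.

\subsection*{Structure of the article}
In \S\ref{S:affine} we treat rings of invariants. In \S\ref{S:descent} we prove
descent and deduce the universal property and gluing. The local presentations
are constructed in \S\ref{S:charts}, and the theorems are proved in
\S\ref{S:cms}. Appendix~\ref{A:facts} states the textbook results that we use.

\section{Finite quotients of affine schemes}\label{S:affine}

\begin{definition}\label{D:elementary}
Let $\W$ be an algebraic stack and let $p\colon V=\Spec B\to\W$ be finite
locally free of constant positive rank. Put $A=\Gamma(\W,\sO_\W)$. In this
situation we call the canonical morphism $\pi\colon\W\to\Spec A$
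\emph{elementary}. A morphism $\X\to X$ to an algebraic space is \emph{locally
elementary} if it becomes elementary over each member of some \'etale covering
of $X$ by affine schemes.
\end{definition}

Here $V\times_\W V$ is finite over $V$, hence is an affine scheme $\Spec C$. By
flat descent, $A$ is the equalizer of $B\rightrightarrows C$.

\begin{lemma}\label{L:orbits}
Use the notation of Definition~\ref{D:elementary}.
\begin{enumerate}
\item $B$ is integral over its subring $A$.
\item Let $x\in\W(k)$. Only finitely many $v\in V(k)$ lie over $\pi(x)$, and
each of them satisfies $p(v)\cong x$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use Kronecker's device of an auxiliary variable $z$. An element $b\in B[z]$
acts by multiplication on the locally free $\sO_\W[z]$-module
$(p_*\sO_V)[z]$. Its characteristic polynomial $\chi_b$ is monic with
coefficients in $A[z]$, and $\chi_b(b)=0$ by the Cayley--Hamilton theorem. For
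$b\in B$ the coefficients lie in $A$, which gives~(i).

Let $v_1,\dots,v_r\in V(k)$ be the images of the points of the finite
$k$-scheme $V_x$, and let $m_1,\dots,m_r$ be the lengths of $V_x$ at these
points. The homomorphism $\pi(x)\colon A\to k$ takes $\chi_b(\lambda)$ to the
characteristic polynomial of $b$ on $V_x$, which is
$\prod_i(\lambda-b(v_i))^{m_i}$. If $v\in V(k)$ lies over $\pi(x)$, then
evaluating $\chi_b(b)=0$ at $v$ gives
\[
\prod_i\bigl(b(v)-b(v_i)\bigr)^{m_i}=0\quad\text{in }k[z].
\]
Suppose that $v$ is none of the $v_i$. Choose $b_i\in B$ with
$b_i(v)\neq b_i(v_i)$ and take $b=\sum_i b_iz^i$. Then every factor is
non-zero, a contradiction. This gives~(ii).
\end{proof}

\begin{proposition}\label{P:elementary}
Let $\pi\colon\X\to X$ be locally elementary.
\begin{enumerate}
\item Every flat base change of $\pi$ is locally elementary, and
$\sO_X=\pi_*\sO_\X$ in the \'etale topology.
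\item The map $\X[k]\to X(k)$ is bijective for every $k$.
\item $\pi$ is a universal homeomorphism, and its diagonal is finite and
surjective.
\end{enumerate}
\end{proposition}

\begin{proof}
The assertions are \'etale-local on $X$, so let $\pi$ be elementary. The
equalizer of $B\rightrightarrows C$ commutes with any flat extension of scalars
$A\to A'$. Hence the base change of $\pi$ to $\Spec A'$ is elementary, and~(i)
follows. By Lemma~\ref{L:orbits}(i), every homomorphism $A\to k$ extends to
$B$, so the map in~(ii) is surjective. It is injective by
Lemma~\ref{L:orbits}(ii).

By~(ii), $\pi$ is universally bijective and its diagonal is surjective. Since
$V\to\X$ is surjective and $V\to X$ is integral, $\pi$ is universally closed.
Finally, the pull-back of the diagonal along the flat covering
$V\times_X V\to\X\times_X\X$ is given by $B\otimes_A B\to C$. This is finite
because $C$ is finite over $B$.
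\end{proof}

\section{Fixed-point reflecting morphisms and descent}\label{S:descent}

Let $f\colon\Y\to\X$ be representable and \'etale, and let $x\in\X(k)$. The
fiber $\Y_x$ is a set with an action of $\Aut(x)$. The stabilizer of
$y\in\Y_x$ is $\Aut(y)$, and the orbits are the elements of $\Y[k]$ over $x$.

\begin{definition}
A morphism $f\colon\Y\to\X$ is \emph{inert} if it is representable and \'etale
and $\Aut(x)$ acts trivially on $\Y_x$ for every geometric point $x$.
\end{definition}

The last condition says that $\Aut(y)=\Aut(f(y))$ for all geometric points $y$.
So inert morphisms are the \'etale fixed-point reflecting morphisms
of~\cite{Ryd13}. They are stable under base change and composition, and they
include open immersions and all \'etale morphisms of algebraic spaces. If $f$
is inert, then
\begin{equation}\label{E:fiber}
\Y_x\ \text{ is the fiber of }\ \Y[k]\to\X[k]\ \text{ over }x.
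\end{equation}

\begin{proposition}\label{P:descent}
Let $\pi\colon\X\to X$ be locally elementary and let $\Y\to\X$ be inert. Then
$\Y\cong\X\times_X Y$ over $\X$, for an algebraic space $Y$ \'etale over $X$.
\end{proposition}

\begin{proof}
To an \'etale morphism $X'\to X$, assign the set of sections of $\Y\to\X$ over
$\X\times_X X'$. This is a sheaf, so it is represented by an \'etale morphism
$Y\to X$ (Fact~\ref{F:etale}). There is a tautological morphism
$\X\times_X Y\to\Y$ of representable \'etale $\X$-stacks. By the same fact, it
is enough to show that it is bijective on the fibers over each $x\in\X(k)$. Put
$w=\pi(x)$. The map on fibers $Y_w\to\Y_x$ sends a germ of a section to its
value at $x$.

\emph{Injectivity.} Two sections over $\X\times_X X'$ agree on an open
substack. As $\pi$ is a universal homeomorphism, this substack is the preimage
of an open subset of $X'$. So sections with the same value at $x$ have the same
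germ at $w$.

\emph{Surjectivity.} Let $y\in\Y_x$. We may replace $X$ with an \'etale
neighborhood of $w$, so let $\pi$ be elementary, with $X=\Spec A$ and
$p\colon V=\Spec B\to\X$. Let $v_1,\dots,v_r$ be the distinct $k$-points of $V$
over $w$. By Lemma~\ref{L:orbits} we can choose isomorphisms $x\cong p(v_i)$.
They carry $y$ to points $y_i\in\Y_{p(v_i)}$. Since $\Aut(x)$ fixes $y$,
\begin{equation}\label{E:invariant}
\text{every isomorphism $p(v_i)\cong p(v_j)$ carries $y_i$ to $y_j$.}
\end{equation}

Let $A^{\mathrm{sh}}$ be the strict henselization of $A$ at $w$. The ring
$B'=B\otimes_A A^{\mathrm{sh}}$ is integral over $A^{\mathrm{sh}}$, so its
maximal ideals correspond to $v_1,\dots,v_r$. Every sufficiently large finite
$A^{\mathrm{sh}}$-subalgebra of $B'$ thus has exactly $r$ maximal ideals, and
is a product of $r$ strictly henselian local rings. The same then holds for
their union $B'$. Hence the \'etale morphism $\Y\times_\X V\to V$ has a section
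$\sigma$ over $\Spec B'$ with $\sigma(v_i)=y_i$ for all $i$
(Fact~\ref{F:hensel}). \'Etale morphisms are locally of finite presentation,
so after replacing $X$ with an affine \'etale neighborhood of $w$, we may
assume that $\sigma$ is defined over $V$.

The two pull-backs of $\sigma$ to $V\times_\X V$ agree on an open subscheme.
Let $D$ be its complement, with the reduced structure.
By~\eqref{E:invariant}, $D$ has no $k$-point over $w$. As $D\to X$ is integral,
its image is closed and does not contain $w$. Remove this image from $X$. Then
$\sigma$ descends along the flat covering $p$ to a section over $\X$, whose
value at $x$ is $y$.
\end{proof}

\begin{corollary}\label{C:categorical}
A locally elementary morphism $\pi\colon\X\to X$ is initial among morphisms
from $\X$ to algebraic spaces.
\end{corollary}

\begin{proof}
Let $a,b\colon X\to Z$ satisfy $a\pi=b\pi$. Their equalizer $E\to X$ is a
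monomorphism locally of finite type, and $\pi$ factors through a surjection
$\X\to E$. Since $\pi$ is quasi-compact and universally closed, so is $E\to X$.
It is therefore a closed immersion (Fact~\ref{F:zmt}). Its ideal maps to zero
in $\pi_*\sO_\X=\sO_X$, so $a=b$.

Now let $g\colon\X\to Z$ be given, and choose an \'etale covering
$\{Z_i\to Z\}$ by affine schemes. Each $\X\times_Z Z_i\to\X$ is inert. By
Proposition~\ref{P:descent} we have $\X\times_Z Z_i=\X\times_X X_i$ for an
\'etale covering $\{X_i\to X\}$. This stack has the same global functions as
$X_i$, so its morphism to the affine scheme $Z_i$ factors through $X_i$. The
resulting morphisms $X_i\to Z$ agree on $X_i\times_X X_j$, by the uniqueness
just proved. They glue to a factorization of $g$ through $\pi$.
\end{proof}

\begin{proposition}\label{P:gluing}
Let $\W\to\X$ be inert and surjective. If $\W$ has a locally elementary
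morphism to a scheme $W$, then $\X$ has a locally elementary morphism to an
algebraic space.
\end{proposition}

\begin{proof}
Put $\Q=\W\times_\X\W$. Both projections $\Q\to\W$ are inert, so they are
pull-backs of \'etale morphisms $s\colon Q_1\to W$ and $t\colon Q_2\to W$. The
morphisms $\Q\to Q_1$ and $\Q\to Q_2$ are locally elementary, so
Corollary~\ref{C:categorical} identifies their targets. Write $Q$ for this
space. Applying~\eqref{E:fiber} to $\W\to\X$ and to its base change $\Q\to\W$
gives $\Q[k]=\W[k]\times_{\X[k]}\W[k]$, that is,
\begin{equation}\label{E:relation}
Q(k)=W(k)\times_{\X[k]}W(k).
\end{equation}
Thus the unramified morphism $(s,t)\colon Q\to W\times W$ is injective on
geometric points. It is therefore a monomorphism, and $Q$ is a scheme
(Facts~\ref{F:etale} and~\ref{F:zmt}).

The morphism $\Q\times_\W\Q\to Q\times_{t,W,s}Q$ is an \'etale base change of
$\Q\to Q$, so it too is locally elementary. By Corollary~\ref{C:categorical},
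the unit, inverse and composition of $\Q\rightrightarrows\W$ induce morphisms
\[
W\to Q,\qquad Q\to Q,\qquad Q\times_{t,W,s}Q\to Q,
\]
with the usual compatibilities with $s$ and $t$. So $Q$ is an \'etale
equivalence relation on $W$. Let $X=W/Q$, an algebraic space.

The morphism $\W\to W\to X$ has equal pull-backs to $\Q$, so it descends to
$\pi\colon\X\to X$. By~\eqref{E:relation} we have $X(k)=W(k)/Q(k)=\X[k]$. It
now follows from~\eqref{E:fiber} that the morphism $\W\to\X\times_X W$ of
representable \'etale $\X$-stacks is bijective on geometric fibers. Hence it is
an isomorphism. As $W\to X$ is an \'etale covering, $\pi$ is locally
elementary.
\end{proof}

\section{Finite flat presentations}\label{S:charts}

In this section $\X$ is an algebraic stack with finite inertia, and
$x\in\X(k)$.

The diagonal of $\X$ is separated, because its own diagonal is the unit section
of the inertia. It is locally quasi-finite, because it is locally of finite
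type and its non-empty geometric fibers are torsors under finite group schemes.
By Fact~\ref{F:zmt}, fiber products of schemes over $\X$ are therefore schemes.
Also, every morphism from an affine scheme to $\X$ is separated.

\begin{lemma}\label{L:slice}
There are an affine scheme $U$ and a morphism $U\to\X$ that is flat, locally of
finite presentation and locally quasi-finite, with $U_x\neq\emptyset$.
\end{lemma}

\begin{proof}
Choose a smooth morphism $u\colon T\to\X$ with $T$ affine and
$T_x\neq\emptyset$. Let $\eta$ be the generic point of a component of the
smooth $k$-scheme $T_x$. The morphism $T_x\to T\times\Spec k$ is a base change
of the diagonal of $\X$, so it is locally quasi-finite. The field
$\kappa(\eta)$ is therefore finite over the subfield generated by $k$ and the
image of $\Gamma(T,\sO_T)$. Choose $f_1,\dots,f_d\in\Gamma(T,\sO_T)$ that give
a transcendence basis of $\kappa(\eta)$ over $k$, and put
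\[
g=(u,f_1,\dots,f_d)\colon T\to\X\times\A^d.
\]
On local rings at $\eta$, the fiber $g_x\colon T_x\to\A^d_k$ is a finite
extension of fields. So $g_x$ is flat and quasi-finite at $\eta$. By
Fact~\ref{F:fiberwise} we may shrink $T$ to an affine neighborhood of the image
of $\eta$ on which $g$ is flat and locally quasi-finite. Note that $g$ is
locally of finite presentation, as its source and target are smooth over $\X$.

The image of $g_x$ is now a non-empty open subset of $\A^d_k$. Since $k$ has
infinitely many roots of unity, this subset contains a point whose coordinates
are all roots of unity, say of order dividing $n$. Let
\[
U=g^{-1}(\X\times\mu_n^d),
\]
the closed subscheme of $T$ defined by $f_1^n=\dots=f_d^n=1$. Then
$U_x\neq\emptyset$. The morphism $U\to\X$ is a base change of $g$ followed by
the finite locally free projection $\X\times\mu_n^d\to\X$, so it has the stated
properties.
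\end{proof}

\begin{proposition}\label{P:chart}
There is an inert morphism $\W\to\X$ whose image contains $x$, such that
$\W\to\Spec\Gamma(\W,\sO_\W)$ is elementary.
\end{proposition}

\begin{proof}
Take $U\to\X$ as in Lemma~\ref{L:slice}, and let $O\subseteq|U_x|$ be an orbit
of the finite group $\Aut(x)$. Choose a scheme $T$, smooth over $\X$, and a
lifting $t\in T(k)$ of $x$. By Fact~\ref{F:localization}, after passing to an
\'etale neighborhood of $t$ there is an open and closed subscheme
\[
Z\subseteq U\times_\X T,\qquad\text{finite over $T$, with } |Z_t|=O.
\]
It is flat and of finite presentation over $T$. Shrinking $T$, we may assume
that it has constant positive rank.

\emph{The subgroupoid.} Let $R=T\times_\X T$. The two pull-backs $Z_1$ and
$Z_2$ of $Z$ are open and closed in $U\times_\X R$. Hence $Z_1\setminus Z_2$
and $Z_2\setminus Z_1$ are finite locally free over $R$. Let $P\subseteq R$ be
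the open and closed subscheme where both have rank zero. An arrow
$\alpha\colon t_1\to t_2$ of $R$, with values in any scheme, lies in $P$
exactly when it carries $Z_{t_1}$ onto $Z_{t_2}$. This condition holds for
identities and is preserved by inverses and composition. So
$P\rightrightarrows T$ is a groupoid, and it is smooth because $P$ is open
in~$R$.

Let $I\to T$ be the stabilizer of $R\rightrightarrows T$, which is finite by
hypothesis. The points of $I$ that do not map into $P$ form a closed subset,
so their image in $T$ is closed. This image does not contain $t$, since $O$ is
stable under $\Aut(x)$. Shrinking $T$, we may assume that $T$ is affine and
that $I\to R$ factors through~$P$.

\emph{The inert morphism.} Let $h\colon\W=[T/P]\to\X$ be the induced morphism.
It is smooth, because $T\to\X$ is smooth and $T\to\W$ is a smooth covering. The
pull-back of its diagonal along the smooth covering $R\to\W\times_\X\W$ is the
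open and closed immersion $P\to R$. So $h$ is representable, separated and
\'etale. It is inert because $P$ and $R$ have the same stabilizers. The image
$w\in\W(k)$ of $t$ lies over $x$.

\emph{The finite presentation.} By the definition of $P$, the subscheme $Z$
descends to an open subspace $V\subseteq U\times_\X\W$. The projection
$p\colon V\to\W$ is finite locally free of constant positive rank, since its
pull-back to $T$ is $Z\to T$. The other projection $V\to U$ is separated and
\'etale, and $V$ is quasi-compact since it is covered by the affine scheme $Z$.
Hence $V$ is a quasi-affine scheme (Fact~\ref{F:zmt}).

Choose $b\in\Gamma(V,\sO_V)$ whose non-vanishing locus $D(b)$ is affine and
contains the image of the finite scheme $V_w$ (Fact~\ref{F:zmt}). Let
$a\in\Gamma(\W,\sO_\W)$ be the norm of $b$ along $p$. A geometric point $w'$
lies in $D(a)$ exactly when $b$ is invertible on $V_{w'}$. Thus $w$ lies in
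$D(a)$, and $p^{-1}(D(a))$ is contained in $D(b)$. It is a principal open
subscheme of $D(b)$, so it is affine. We conclude by replacing $\W$ with
$D(a)$.
\end{proof}

\section{Coarse moduli spaces of stacks}\label{S:cms}

In the terminology of~\cite[Def.~6.1, 6.8]{Ryd13}, a \emph{coarse moduli space}
is a universal homeomorphism $\pi\colon\X\to X$ to an algebraic space, with
universally submersive diagonal, such that $\sO_X=\pi_*\sO_\X$. By
Proposition~\ref{P:elementary}, every locally elementary morphism is one.

\begin{theorem}\label{T:main}
An algebraic stack $\X$ with finite inertia has a coarse moduli space
$\pi\colon\X\to X$ with the following properties.
\begin{enumerate}
\item The diagonal of $\pi$ is finite and surjective, so $\pi$ is separated.
Also $\X[k]=X(k)$ for every $k$.
\item $\pi$ is initial among morphisms to algebraic spaces, and every inert
morphism to $\X$ is the pull-back of an \'etale morphism to $X$.
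\item Every flat base change of $\pi$ is a coarse moduli space with properties
\textup{(i)} and \textup{(ii)}.
\end{enumerate}
Let $\X\to S$ be a morphism to an algebraic space, and let $X\to S$ be the
induced morphism.
\begin{enumerate}\setcounter{enumi}{3}
\item Each of the following holds for $X\to S$ if and only if it holds for
$\X\to S$: quasi-compact, universally closed, universally open, separated,
quasi-separated.
\item If $\X$ is locally of finite type over $S$, then $\pi$ is proper and
quasi-finite.
\item If $S$ is locally noetherian, then each of the following passes from
$\X\to S$ to $X\to S$: locally of finite type, of finite type, proper.
\end{enumerate}
\end{theorem}

\begin{proof}
Apply Proposition~\ref{P:chart} at every point of $\X$ and take the disjoint
union. This gives an inert surjection $\W\to\X$, where $\W$ has a locally
elementary morphism to a scheme. Proposition~\ref{P:gluing} then gives a
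locally elementary morphism $\pi\colon\X\to X$. Assertions (i)--(iii) follow
from Propositions~\ref{P:elementary} and~\ref{P:descent} and
Corollary~\ref{C:categorical}.

The first three cases of~(iv) hold because $\pi$ is a universal homeomorphism.
For the other two, note that $\Delta_{\X/S}$ and $\Delta_{X/S}$ are separated
and locally of finite type. So it suffices to show that if one of them is
quasi-compact, or universally closed, then so is the other. In one direction,
$\Delta_{\X/S}$ is the finite morphism $\Delta_\pi$ followed by a base change
of $\Delta_{X/S}$. In the other, we use
\[
\Delta_{X/S}\circ\pi=(\pi\times\pi)\circ\Delta_{\X/S},
\]
where $\pi$ and $\pi\times\pi$ are universal homeomorphisms.

Now let $\X\to S$ be locally of finite type. Then so is $\pi$, which is
therefore proper. Working \'etale-locally on $S$ and $X$, we may assume that
$S=\Spec\Lambda$ and that $\pi$ is elementary, with rings $A\subseteq B$ as in
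Definition~\ref{D:elementary}. Then $B$ is of finite type over $\Lambda$ and
integral over $A$, hence finite over $A$. So $\pi$ is quasi-finite, which
proves~(v). If $\Lambda$ is noetherian, then $A$ is of finite type over
$\Lambda$ by Fact~\ref{F:artin-tate}. This is the first case of~(vi), and the
other two follow from it and~(iv).
\end{proof}

It remains to pass to groupoids. Recall from~\cite[\S2]{Ryd13} that an
$R$-invariant morphism $q\colon U\to X$ is a \emph{categorical quotient} if it
is initial among invariant morphisms to algebraic spaces. It is a
\emph{strongly geometric quotient} if $\sO_X=(q_*\sO_U)^R$, the morphism
$R\to U\times_X U$ is universally submersive, and $q$ is universally submersive
in both the Zariski and the constructible topology.

\begin{proof}[Proof of the theorem on groupoids]
The stack $\X=[U/R]$ is algebraic (Fact~\ref{F:dictionary}). The stabilizer is
the pull-back of its inertia along the fppf covering $U\to\X$, so the inertia
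is finite. Let $q$ be the composite $U\to\X\to X$, with $X$ as in
Theorem~\ref{T:main}. Invariant morphisms from $U$ to an algebraic space are
the same as morphisms from $\X$. Hence $q$ is categorical and
$\sO_X=(q_*\sO_U)^R$, also after flat base change.

The morphisms $j$ and $R\to U\times_X U$ are pull-backs of $\Delta_{\X/S}$ and
$\Delta_\pi$ along fppf coverings. As $j$ is locally quasi-finite, it is proper
exactly when it is finite. The three numbered assertions thus follow from parts
(iv), (vi) and~(i) of Theorem~\ref{T:main}. In particular $R\to U\times_X U$ is
universally submersive. So is $q$, being universally open and surjective.

For the constructible topology, let $X'\to X$ be any morphism of algebraic
spaces. As $\pi$ is locally elementary, there are an \'etale covering
$\{X'_i\to X'\}$ by affine schemes, and affine schemes $V_i$ over
$\X\times_X X'_i$ that surject onto $X'_i$. By Fact~\ref{F:dictionary}, each of
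the surjections
\[
\coprod_i U\times_\X V_i\to\coprod_i V_i\to\coprod_i X'_i\to X'
\]
is open or closed in the constructible topology, so their composite is
submersive. It factors through $U\times_X X'\to X'$, which is therefore
submersive as well.
\end{proof}

\begin{remark}
A separated Deligne--Mumford stack has finite diagonal, so
Theorem~\ref{T:main} applies to it. Conversely, suppose that an algebraic stack
$\X$ has a separated morphism $\pi$ to an algebraic space. Its inertia is a
base change of $\Delta_\pi$, hence is proper. Thus, among stacks with finite
stabilizer groups, finite inertia is equivalent to the existence of a coarse
moduli space with $\pi$ separated. The equivalence stated in the introduction
of~\cite{Ryd13} has to be read with this proviso: for an elliptic curve $E$
over $k$, the morphism $BE\to\Spec k$ is a separated coarse moduli space, but
the inertia is not finite.
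\end{remark}

\appendix
\section{Standard results}\label{A:facts}

We freely use fppf descent, and the algebraicity of quotients by \'etale
equivalence relations and of quotient stacks of smooth groupoids. The other
results quoted above are as follows.

\begin{fact}[Zariski's main theorem]\label{F:zmt}
Let $Y\to T$ be a separated, locally quasi-finite morphism from an algebraic
space to a scheme. Then $Y$ is a scheme. The morphism is quasi-affine if it is
quasi-compact, and finite if it is proper. In particular, a proper monomorphism
is a closed immersion. See~\cite[Thm.~A.2]{LMB00}, \cite[Tag~03XX]{SP}
and~\cite[\S18.12]{EGAIV}. A finite subset of a quasi-affine scheme lies in an
affine open subscheme of the form $D(b)$, with $b$ a global
function~\cite[4.5.4]{EGAII}.
\end{fact}

\begin{fact}[\'Etale localization]\label{F:localization}
Let $Y\to T$ be a separated, locally quasi-finite morphism of schemes, let
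$t\in T(k)$, and let $O\subseteq|Y_t|$ be finite. After base change to an
\'etale neighborhood of $t$, there is an open and closed subscheme
$Z\subseteq Y$, finite over $T$, with $|Z_t|=O$. See~\cite[18.12.1]{EGAIV}
and~\cite[Tag~04HF]{SP}.
\end{fact}

\begin{fact}[Fiberwise criterion]\label{F:fiberwise}
Let $g$ be a morphism between schemes that are flat and locally of finite
presentation over a base scheme. The locus where $g$ is flat and quasi-finite
is open and can be computed on the geometric fibers over the
base~\cite[11.3.1, 11.3.10, 13.1.4]{EGAIV}. This locus therefore commutes with
base change. By passing to a smooth presentation, one obtains the same
statement over an algebraic stack.
\end{fact}

\begin{fact}[\'Etale morphisms]\label{F:etale}
An unramified morphism of algebraic spaces that is injective on geometric
points is a monomorphism. An \'etale morphism that is bijective on geometric
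points is an isomorphism~\cite[17.2.6, 17.9.1]{EGAIV}. Every sheaf of sets on
the small \'etale site of an algebraic space $X$ is represented by an algebraic
space \'etale over $X$, its \emph{espace \'etal\'e}. The geometric fibers of
this space are the stalks of the sheaf. See~\cite[Ch.~V, Thm.~1.5]{Mil80}
or~\cite[Ch.~VII, \S1]{Art73}.
\end{fact}

\begin{fact}[Hensel's lemma]\label{F:hensel}
A finite algebra over a strictly henselian local ring is a finite product of
strictly henselian local rings. A filtered colimit of such local rings along
local homomorphisms is again one. If an algebraic space is \'etale over a
strictly henselian local ring, then every point of its geometric closed fiber
lies on a section. See~\cite[\S\S18.5--18.8]{EGAIV}.
\end{fact}

\begin{fact}[Artin--Tate]\label{F:artin-tate}
Let $A\subseteq B$ be algebras over a noetherian ring $\Lambda$. If $B$ is of
finite type over $\Lambda$ and finite over $A$, then $A$ is of finite type over
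$\Lambda$~\cite[Prop.~7.8]{AM69}.
\end{fact}

The last item serves only to translate Theorem~\ref{T:main} into the language
of groupoids, as in~\cite{Ryd13}. It is not used to prove that theorem.

\begin{fact}\label{F:dictionary}
The quotient stack of a flat, locally finitely presented groupoid in algebraic
spaces is algebraic~\cite[Tag~06DC]{SP}. In the constructible topology, every
morphism of schemes is continuous, quasi-compact morphisms are closed, and
morphisms locally of finite presentation are open~\cite[7.2.12]{EGAI}. The
first and last of these three statements extend to algebraic spaces, whose
constructible topology is defined through a presentation.
\end{fact}

\end{document}
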